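\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Osc}{\mathrm{Osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
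\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Higher Segre invariants and osculating spaces]{Higher Segre invariants and osculating spaces of Grassmann bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ over a smooth curve of genus $g \ge 1$. Hitching showed that the Segre invariant $s_1(E)$ can be read off from the osculating spaces of the scroll $\PP E$. We extend this to every Segre invariant $s_n(E)$, using osculating and secant spaces of the Grassmann bundle $\Gr(n,E)$, and we determine exactly which of these spaces give a valid criterion. For instance, if $2 \le n \le r-2$, the $k$th osculating spaces of arcs do so if and only if $k+1 \ge \min\{n,r-n\} \cdot (g-1)$. We obtain a geometric criterion for slope stability. We also find the order and the dimension of the first inflectional locus of a general Grassmann bundle. An auxiliary result bounds the middle Segre invariant of a general direct image under an \'etale double cover.
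\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g \ge 1$, and $E \to C$ a vector bundle of rank $r \ge 2$, degree $d$ and slope $\mu(E) = d/r$. For $1 \le n \le r-1$, denote by $e_n(E)$ the largest degree of a rank $n$ subbundle of $E$. The \textsl{Segre invariants}
\[ s_n(E) \ = \ nd - r \cdot e_n(E) \]
are unchanged when $E$ is twisted by a line bundle, and they are all positive precisely when $E$ is stable.

These numbers have several interpretations in projective geometry. If $E$ is given as an extension, they are related to secant varieties in the extension space; see Lange and Narasimhan \cite{LN} for rank two, and Choe and Hitching \cite{CH} for higher rank. Our starting point is a theorem of Hitching, which relates $s_1(E)$ to the inflectional loci of scrolls studied in \cite{LMP}. For $M \in \Pic^0(C)$, map $\pi \colon \PP E \to C$ to projective space by $|\cO_{\PP E}(1) \otimes \pi^* M|$. By \cite[Theorem 5.2]{Hit1}, the inequality
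\[ s_1(E) \ > \ d + r(2g-1+k) \]
holds if and only if all the $k$th osculating spaces of all these models have dimension $kr$. An analogue for secant spaces, again concerning $s_1$, is proven in \cite{Hit2}.

Applying this to the bundles $\wedge^n E$, Hitching characterises semistability \cite[Theorem 5.7]{Hit1}. However, a line subbundle of $\wedge^n E$ need not be the determinant of a subbundle of $E$, and $e_1(\wedge^n E)$ can exceed $e_n(E)$. So this method does not compute $s_n(E)$ for $2 \le n \le r-2$. For the same reason it detects cohomological stability in place of slope stability \cite[{\S} 5.2]{Hit1}.

In this article we treat all the Segre invariants. We replace $\PP E$ by the Grassmann bundle $\pi \colon X = \Gr(n,E) \to C$, with the Pl\"ucker line bundles $\cL_M = \cO_X(1) \otimes \pi^* M$. Set $m := \min\{n, r-n\}$. To handle osculating and secant spaces together, fix divisors
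\[ 0 \ \le \ A = \sum a_p \, p \ \le \ D = \sum c_p \, p , \qquad \deg(D) = k+1 \ge 1 . \]
For a section $\xi$ of $X$ over $A$, let $\Osc^D(X,\xi;\cL_M) \subseteq |\cL_M|^*$ be the span of all the sections over $D$ which extend $\xi$. If $(A,D) = (p,(k+1)p)$, this is the usual $k$th osculating space of $X$. If $A = D = (k+1)p$, it is the $k$th osculating space of an arc in $X$. If $A = D$ is reduced, it is a secant space. Its expected dimension is given in (\ref{ExpDim}). Our main result is the following.

\vspace{0.2cm}

\noindent \textbf{Theorems \ref{MainA} and \ref{Sharp}.} \textit{Suppose that
\begin{equation} m = 1 \qquad \hbox{or} \qquad \sum_{p \in C} \min\{ m a_p , c_p \} \ \ge \ m(g-1) . \label{Range} \end{equation}
Then for every bundle $E$ of rank $r$ and any degree $d$, the following are equivalent.
\begin{enumerate}
\item[(1)] $s_n(E) > nd + r(2g-1+k)$.
\item[(2)] The space $\Osc^D(X,\xi;\cL_M)$ has the expected dimension for every $M \in \Pic^0(C)$ and every section $\xi$ over $A$.
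\end{enumerate}
Conversely, whenever $C$, $r$, $n$, $A$ and $D$ do not satisfy (\ref{Range}), there is a bundle of rank $r$ over $C$ for which (1) holds and (2) fails.}

\vspace{0.2cm}

\noindent Hitching's theorem is the case $n = 1$ and $(A,D) = (p,(k+1)p)$. For $m \ge 2$, the result says that arcs detect $s_n$ exactly in the range $k+1 \ge m(g-1)$. The usual osculating spaces of $X$ also detect $s_n$ if they are taken $g-1$ at a time, and fewer do not suffice (Corollary \ref{SpecialCases}). To decide stability, one at a time is enough in every genus.

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainB}.} \textit{Suppose $\mu(E) \le 1-2g$. Then $E$ is stable if and only if, for $1 \le n \le r-1$ and $0 \le k \le n \cdot \mu(E^*) - (2g-1)$ and for all $M \in \Pic^0(C)$, all the $k$th osculating spaces of $\Gr(n,E)$ in $|\cL_M|^*$ have the expected dimension.}

\vspace{0.2cm}

\noindent Moreover, under a slightly stronger numerical hypothesis than (\ref{Range}), the first defective osculating spaces are in bijection with the maximal subbundles of rank $n$ (Theorem \ref{MaxSub}).

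Lastly, we consider a single model of $X$. Let $\Psi^k(\cL_M)$ be the locus of $k$-jets of sections of $X$ whose span in $|\cL_M|^*$ has dimension less than $k$. Set
\begin{equation} \rho(k) \ := \ nd + r(2g-1+k) - \left( n(r-n)+1 \right)(g-1) , \label{rho} \end{equation}
and let $k'$ be the least integer with $\rho(k') \ge 0$. The following is the counterpart of \cite[Theorem 6.4]{Hit1} for Grassmann bundles. It also settles nonemptiness.

\vspace{0.2cm}

\noindent \textbf{Theorem \ref{MainC}.} \textit{Let $E$ be semistable with $\mu(E) \le 1-2g$. Then $\Psi^{k'}(\cL_M)$ is nonempty for every $M \in \Pic^0(C)$. If $E$ is very stable and $M$ is general, then $\Psi^k(\cL_M)$ is empty for $0 \le k < k'$, and $\Psi^{k'}(\cL_M)$ has pure dimension $\rho(k')$.}

\vspace{0.2cm}

The paper is organised as follows. In {\S} \ref{SectionOsc} we define the osculating spaces. In {\S} \ref{SectionET}, adapting \cite[{\S\S} 3--4]{Hit1}, we show that a defective one gives rise to an invertible subsheaf of $\wedge^n E$ having a certain contact with $X$. The main step comes in {\S} \ref{SectionKey}. From such a subsheaf, which need not be decomposable, we produce a rank $n$ subbundle of $E$ of at least the same degree. The criteria and their sharpness are proven in {\S} \ref{SectionSegre}, and general bundles are treated in {\S} \ref{SectionGeneral}. The appendix contains the result on direct images which is needed for sharpness.

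\subsection*{Notation} The ground field $\K$ is algebraically closed of characteristic zero, and $K$ is the canonical bundle of $C$. The symbols $E$, $r$, $d$, $n$, $m$ and $X$ keep the meanings given above, and $V := \wedge^n E$. Projective and Grassmann bundles parametrise subspaces. The empty projective space has dimension $-1$. Results in \cite{Hit1} are numbered as in the arXiv version.

\section{Osculating spaces of Grassmann bundles} \label{SectionOsc}

\subsection{Pl\"ucker models} Let $\cO_X(1)$ be the restriction of $\cO_{\PP V}(1)$ under the Pl\"ucker embedding $X \subseteq \PP V$. As $\pi_* \cO_X(1) = V^*$, we have
\[ H^0(X, \cL_M) \ = \ H^0(C, V^* \otimes M) . \]
The map $X \dashrightarrow |\cL_M|^* = \PP H^0(X,\cL_M)^*$ is not assumed to be an embedding.

For an effective divisor $D$ on $C$, let $X(D)$ be the set of sections of $\pi$ over the scheme $D$. An element $\zeta \in X(D)$ can be viewed either as a rank $n$ subbundle of $E|_D$, or as a subscheme of $X$ mapping isomorphically to $D$. It is determined by the line subbundle $\det(\zeta) \subseteq V|_D$. The set $X(0)$ has one element.

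\subsection{Osculating spaces of a given type} A \textsl{type} is a pair of divisors $A = \sum a_p \, p$ and $D = \sum c_p \, p$ with $0 \le A \le D$ and $D \ne 0$.

\begin{definition} Let $(A,D)$ be a type and $\xi \in X(A)$. Let $W \subseteq H^0(X,\cL_M)$ be the space of sections vanishing on every $\zeta \in X(D)$ with $\zeta|_A = \xi$. We set
\[ \Osc^D(X,\xi;\cL_M) \ := \ \PP W^\perp \ \subseteq \ |\cL_M|^* . \]
\end{definition}

\begin{example} \label{Types} \quad
\begin{enumerate}
\item[(a)] If $A = D$, we obtain the linear span of the finite scheme $\xi$. For $D = (k+1)p$ we call $\xi$ a \textsl{$k$-jet}. Its span is the $k$th osculating space of any arc in $X$ with this jet.
\item[(b)] Let $(A,D) = (p,(k+1)p)$, so that $\xi$ is a point $x \in X|_p$. A section of $\cL_M \otimes \cI_x^{k+1}$ vanishes on every $k$-jet through $x$. Any other section has a leading form at $x$ of degree at most $k$. This form is nonzero in some direction transverse to the fibre, and the section does not vanish on a $k$-jet with that direction. Hence $W = H^0(X, \cL_M \otimes \cI_x^{k+1})$, and we obtain the usual osculating space $\Osc^k(X,x;\cL_M)$.
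\item[(c)] Let $A = \sum p_i$ be reduced and $D = \sum (k_i+1)p_i$. Then $\xi$ consists of points $x_i \in X|_{p_i}$, and by (b) we obtain the span of the spaces $\Osc^{k_i}(X,x_i;\cL_M)$.
\end{enumerate}
\end{example}

The \textsl{expected dimension} of an osculating space of type $(A,D)$ is
\begin{equation} \varepsilon(A,D) \ := \ -1 + \sum_{p \in C} \sum_{h=0}^m \binom{n}{h} \binom{r-n}{h} \max\{ c_p - h a_p , 0 \} . \label{ExpDim} \end{equation}
Proposition \ref{Defect} will show that this is an upper bound for the dimension, attained when $E^*$ is sufficiently positive. We say that $(M,\xi)$ is \textsl{defective} if $\dim \Osc^D(X,\xi;\cL_M) < \varepsilon(A,D)$. Note that $\varepsilon(D,D) = \deg(D) - 1$, and that $\varepsilon(p,(k+1)p) = kr$ if $n = 1$.

\begin{notation} Given a type $(A,D)$, we write
\[ k := \deg(D) - 1, \qquad \ell := -(2g-1+k), \qquad b_p := \min\{ m a_p , c_p \}, \qquad b := \sum_p b_p . \]
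Thus the inequality $s_n(E) > nd + r(2g-1+k)$ means that $e_n(E) < \ell$.
\end{notation}

\section{Osculating spaces via elementary transformations} \label{SectionET}

Fix a type $(A,D)$ and $\xi \in X(A)$. Let $V_\xi \subseteq V$ be the inverse image of the submodule of $V|_D$ generated by the $\det(\zeta)$, where $\zeta \in X(D)$ extends $\xi$. Then $V(-D) \subseteq V_\xi \subseteq V$, and the image of $V_\xi$ in $V|_A$ is $\det(\xi)$.

Let $z$ be a uniformiser at $p \in \Supp(D)$. Choose a frame $w_1, \ldots, w_r$ of $E$ at $p$ such that $w_1, \ldots, w_n$ span $\xi$ modulo $z^{a_p}$. For $I \subseteq \{1,\ldots,r\}$ of cardinality $n$, let $w_I$ be the corresponding wedge product, and let $h(I) \in \{0,\ldots,m\}$ be the number of elements of $I$ greater than $n$. The next lemma is a relative form of the description of the osculating spaces of a Grassmannian; compare \cite{MR}.

\begin{lemma} \label{Local} At $p$, the sheaf $V_\xi$ has the frame $z^{\min\{h(I) a_p , \, c_p\}} \cdot w_I$. In particular, $V_\xi / V(-D)$ has length $\varepsilon(A,D) + 1$. \end{lemma}

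\begin{proof} If $a_p = 0$, then each $w_I$ generates some $\det(\zeta)$ at $p$, and the claim is clear. Otherwise, the extensions of $\xi$ at $p$ are the graphs of the matrices $z^{a_p} U$, where $U$ is an arbitrary $(r-n) \times n$ matrix over $\cO_{C,p}$. The determinant of such a graph is generated by
\[ \sum_I \pm \, U_I \cdot z^{h(I) a_p} \cdot w_I , \]
where $U_I$ is a minor of size $h(I)$. Each minor of $U$, including the empty one, occurs once. The minors are linearly independent functions on the space of constant matrices. So, as $U$ varies, these vectors generate the same module as the $z^{h(I)a_p} w_I$. Adding $z^{c_p} V$ gives the stated frame. The length follows, since there are $\binom{n}{h}\binom{r-n}{h}$ sets $I$ with $h(I) = h$. \end{proof}

\begin{proposition} \label{Defect} For $M \in \Pic^0(C)$, set $L := K^{-1} M(-D)$, a line bundle of degree $\ell$. Then
\[ \varepsilon(A,D) - \dim \Osc^D(X,\xi;\cL_M) \ = \ h^0(C, L^{-1} \otimes V_\xi) - h^0(C, L^{-1} \otimes V(-D)) . \]
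Hence $(M,\xi)$ is defective if and only if some map $L \to V_\xi$ does not factor through $V(-D)$. \end{proposition}

\begin{proof} A section of $\cL_M$, viewed as a map $V \to M$, vanishes on $\zeta$ if and only if its restriction to $D$ annihilates $\det(\zeta)$. So $W = \Hom(V_\xi, M(-D))$. By Serre duality,
\[ \dim W^\perp \ = \ h^1(C, L^{-1} \otimes V(-D)) - h^1(C, L^{-1} \otimes V_\xi) . \]
By Lemma \ref{Local}, the Euler characteristics of these two bundles differ by $\varepsilon(A,D)+1$. The formula follows. \end{proof}

\begin{corollary} \label{Easy} Let $F \subset E$ be a subbundle of rank $n$ and degree at least $\ell$. Let $R$ be an effective divisor of degree $\deg(F) - \ell$, disjoint from $D$. Then the pair $\left( K \otimes \det(F)(D-R), \, F|_A \right)$ is defective. \end{corollary}

\begin{proof} Here $L = \det(F)(-R)$. As $F|_D$ extends $\xi = F|_A$, we have $L \subseteq V_\xi$. The map $L \to V$ is nonzero at the points of $D$, so it does not factor through $V(-D)$. \end{proof}

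\section{Invertible subsheaves and subbundles of higher rank} \label{SectionKey}

\subsection{Motivation} For a converse to Corollary \ref{Easy}, we must bound the degree of an invertible subsheaf $L \subset V_\xi$ by $e_n(E)$. If $L$ is decomposable, this is immediate. In general it is not decomposable, and the subbundle of rank $n$ has to be found elsewhere. We take it from the following theorem of Hirschowitz \cite{Hir}; see also \cite{CH} and \cite[Theorem 5.1]{Hit1}.

\begin{theorem} \label{Hirsch} Every bundle $E$ of rank $r$ satisfies $s_n(E) \le n(r-n)(g-1) + r - 1$ for $1 \le n \le r-1$. Equivalently,
\[ e_n(E) \ > \ n \cdot \mu(E) - \frac{n(r-n)}{r}(g-1) - 1 . \]
\end{theorem}

\begin{remark} The theorem is often stated for $g \ge 2$. For $g = 1$, take semistable bundles $F$ and $G$ of ranks $n$ and $r-n$ and degrees $\lfloor nd/r \rfloor$ and $d - \lfloor nd/r \rfloor$, with $\Hom(G,F) = 0$. Then $H^1(C, F^* \otimes G) = 0$, so the subbundle $F$ of $F \oplus G$ extends to all small deformations. Now $F \oplus G$ and $E$ lie in a common irreducible family, and the claim follows from the properness of the relative Quot scheme. \end{remark}

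Theorem \ref{Hirsch} involves a loss proportional to $g-1$. We will see that the contact of $L$ with $X$ forces a loss in $\deg(L)$ proportional to $b/m$, with the same constant. To measure this, we perform a Hecke transformation of $E$ along $\xi$, in the spirit of \cite{NR}, with fractional multiplicities $b_p/m$. As is customary for parabolic bundles \cite{Bis}, we clear the denominators on a ramified cover. We also use the fact that, in characteristic zero, tensor products and exterior powers of semistable bundles are semistable \cite[Theorem 10.2.1]{LeP}.

\subsection{A bound for invertible subsheaves}

\begin{proposition} \label{Key} Let $(A,D)$ be any type and $\xi \in X(A)$. There exist subbundles $E_1 \subset E_2 \subseteq E$ of ranks $i$ and $j$, with $0 \le i < n \le j \le r$, having the following properties. Set
\[ \theta \ := \ \frac{(n-i)(j-n)}{j-i} , \]
and let $L$ be any invertible subsheaf of $V_\xi$.
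\begin{enumerate}
\item[(a)] We have $\displaystyle \deg(L) \ \le \ \frac{(j-n)\deg(E_1) + (n-i)\deg(E_2)}{j-i} - \theta \cdot \frac{b}{m}$.
\item[(b)] If $j = n$ and equality holds in (a), then $L = \det(E_2)$.
\item[(c)] We have $\displaystyle \deg(L) \ < \ e_n(E) + 1 + \theta \left( g - 1 - \frac{b}{m} \right)$.
\end{enumerate}
\end{proposition}

\begin{proof} Choose a rational function on $C$ with a simple zero at each point of $\Supp(D)$. Extracting an $m$th root, we obtain a smooth connected cyclic cover $\phi \colon Y \to C$ of degree $m$, with $\phi^* p = m \cdot q_p$ for each $p \in \Supp(D)$. The divisor $B := \sum b_p \, q_p$ has degree $b$ and satisfies $B \le \phi^* A$. So we may define
\[ E' \ := \ \Ker \left( \phi^* E \ \to \ (\phi^* E)|_B \, / \, (\phi^* \xi)|_B \right) . \]
Let $t$ be a uniformiser at $q_p$. In the notation of {\S} \ref{SectionET}, the bundle $E'$ has the frame $w_1, \ldots, w_n, t^{b_p} w_{n+1}, \ldots, t^{b_p} w_r$ at $q_p$. Thus $\wedge^n E'$ has the frame $t^{h(I) b_p} w_I$. For $0 \le h \le m$ we have $h b_p \le m \cdot \min\{ h a_p , c_p \}$. Therefore, by Lemma \ref{Local},
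\begin{equation} \phi^* L \ \subseteq \ \phi^* V_\xi \ \subseteq \ \wedge^n E' . \label{Inclusion} \end{equation}

Let $E_1' \subset E_2'$ be the consecutive terms of the Harder--Narasimhan filtration of $E'$ whose ranks satisfy $i < n \le j$. The subsheaf $E' \subseteq \phi^* E$ is Galois invariant, and hence so is this filtration. By Galois descent at the generic point, there are subbundles $E_1 \subset E_2 \subseteq E$ with $E_1' = E' \cap \phi^* E_1$ and $E_2' = E' \cap \phi^* E_2$. They do not depend on $L$.

(a) Let $G_1, \ldots, G_s$ be the Harder--Narasimhan quotients of $E'$. Then $\wedge^n E'$ is filtered with quotients $\bigotimes_\alpha \wedge^{n_\alpha} G_\alpha$, where $\sum n_\alpha = n$. Each of these is semistable of slope $\sum n_\alpha \mu(G_\alpha)$. As the $\mu(G_\alpha)$ are strictly decreasing, this slope has a unique maximum, obtained by taking $n_1, n_2, \ldots$ in turn as large as possible. So (\ref{Inclusion}) gives
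\begin{equation} m \cdot \deg(L) \ \le \ \frac{(j-n)\deg(E_1') + (n-i)\deg(E_2')}{j-i} . \label{Polygon} \end{equation}
Clearly $\deg(E_1') \le m \cdot \deg(E_1)$. Next, $\phi^* E_2 / E_2'$ is the image of the map of free $\cO_B$-modules
\[ (\phi^* E_2)|_B \ \to \ (\phi^* E)|_B \, / \, (\phi^* \xi)|_B . \]
At each closed point of $B$ this map has rank at least $j-n$, because $\xi$ has rank $n$. Its image thus contains a free $\cO_B$-module of rank $j-n$, whence
\[ \deg(E_2') \ \le \ m \cdot \deg(E_2) - (j-n) b . \]
Substituting these two estimates in (\ref{Polygon}), we obtain (a).

(b) In this case equality holds in (\ref{Polygon}), so $\deg(\phi^* L) = \deg(E_2')$. The quotient $\wedge^n E' / \det(E_2')$ is filtered by semistable bundles of strictly smaller slope. Hence $\phi^* L \subseteq \det(E_2')$, and so $L \subseteq \det(E_2)$. These two sheaves have the same degree, so they are equal.

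(c) If $j = n$, then $\theta = 0$ and (a) gives $\deg(L) \le \deg(E_2) \le e_n(E)$. Suppose $j > n$. The inverse image in $E_2$ of a rank $n-i$ subbundle of $E_2/E_1$ has rank $n$. Applying Theorem \ref{Hirsch} to $E_2/E_1$, we find
\begin{align*} e_n(E) \ & \ge \ \deg(E_1) + e_{n-i}(E_2/E_1) \\
 & > \ \frac{(j-n)\deg(E_1) + (n-i)\deg(E_2)}{j-i} - \theta (g-1) - 1 . \end{align*}
Combining this with (a) proves (c). \end{proof}

\section{Segre invariants and dimensions of osculating spaces} \label{SectionSegre}

We can now characterise all the Segre invariants. No stability, positivity or generality is required of $E$.

\begin{theorem} \label{MainA} Let $(A,D)$ be a type with $\deg(D) = k+1$. Assume that $m = 1$ or $b \ge m(g-1)$. For any bundle $E$ of rank $r$ and degree $d$, the following are equivalent.
\begin{enumerate}
\item[(1)] $s_n(E) > nd + r(2g-1+k)$.
\item[(2)] For all $M \in \Pic^0(C)$ and all $\xi \in X(A)$, the space $\Osc^D(X,\xi;\cL_M)$ has dimension $\varepsilon(A,D)$.
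\end{enumerate}
\end{theorem}

\begin{proof} If (1) fails then $e_n(E) \ge \ell$, and (2) fails by Corollary \ref{Easy}.

If (2) fails, then by Proposition \ref{Defect} some $V_\xi$ has an invertible subsheaf $L$ of degree $\ell$. If $m = 1$ then $X = \PP V$, so the saturation of $L$ in $V$ is the determinant of a rank $n$ subbundle, and $e_n(E) \ge \ell$. If $b \ge m(g-1)$, then Proposition \ref{Key} (c) gives $\ell < e_n(E) + 1$. In both cases (1) fails. \end{proof}

\subsection{Sharpness} The numerical hypothesis of Theorem \ref{MainA} is necessary, over every curve and for every type.

\begin{theorem} \label{Sharp} Suppose $m \ge 2$, and let $(A,D)$ be a type with $b < m(g-1)$. Then there is a bundle $E$ of rank $r$ over $C$ which satisfies condition (1) of Theorem \ref{MainA} but not condition (2). If $r = 2n$, then $E$ can be taken to be stable. \end{theorem}

\begin{proof} The hypothesis forces $g \ge 2$. Let $f \colon \tC \to C$ be a connected \'etale double cover, with involution $\tau$. For $p \in \Supp(D)$, write $f^{-1}(p) = \{p', p''\}$. Choose $L_0 \in \Pic^\ell(C)$, and let $F \to \tC$ be a general bundle of rank $m$ with
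\[ \det(F) \ \cong \ f^* L_0 \left( \sum b_p \, p'' \right) . \]
The bundle $H := f_* F$ has rank $2m$ and degree $2\ell + b$. By Theorem \ref{DirectImage},
\begin{equation} e_m(H) \ \le \ \ell - \frac{m(g-1) - b}{2} \ < \ \ell . \label{emH} \end{equation}

Let $s \colon f^* L_0 \to \det(F)$ be the natural map. Since $f^* H = F \oplus \tau^* F$, we have a $\tau$-equivariant map
\[ (s, \tau^* s) \colon f^* L_0 \ \to \ \det(F) \oplus \tau^* \det(F) \ \subset \ f^* (\wedge^m H) . \]
This descends to a map $\sigma_0 \colon L_0 \to \wedge^m H$. The completion of $H$ at $p \in \Supp(D)$ is the direct sum of the completions of $F$ at $p'$ and $p''$. For suitable frames $v_1', \ldots, v_m'$ and $v_1'', \ldots, v_m''$ of these, $\sigma_0$ sends a generator of $L_0$ to
\begin{equation} v_1' \wedge \cdots \wedge v_m' \ + \ z^{b_p} \cdot v_1'' \wedge \cdots \wedge v_m'' . \label{TwoTerms} \end{equation}

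Now let $N$ be a line bundle of degree $n\nu$ with $\nu \gg 0$, and set
\[ E \ := \ N^{\oplus (n-m)} \oplus H \oplus (N^{-1})^{\oplus (r-n-m)} \qquad \hbox{and} \qquad L \ := \ N^{n-m} \otimes L_0 . \]
A rank $n$ subsheaf of $E$ is filtered by subsheaves of the three summands, of ranks $n_1, n_2, n_3$ say. The degrees of subsheaves of $H$ are bounded above, and the other two summands contribute at most $(n_1 - n_3) \deg(N)$. Furthermore $n_1 - n_3 \le n-m$, with equality only for $(n_1,n_2,n_3) = (n-m,m,0)$. So for large $\nu$ we have
\[ e_n(E) \ = \ (n-m) \deg(N) + e_m(H) \ < \ \deg(L) . \]
The map $\sigma_0$ induces $\sigma \colon L \to N^{n-m} \otimes \wedge^m H \subseteq V$. Let $\xi \in X(A)$ be spanned at each $p$ by $N^{\oplus (n-m)}$ and $v_1', \ldots, v_m'$. The two terms of (\ref{TwoTerms}) then correspond to sets $I$ with $h(I) = 0$ and $h(I) = m$. As $b_p = \min\{m a_p, c_p\}$, Lemma \ref{Local} shows that $\sigma(L) \subseteq V_\xi$. Also, $\sigma$ is nonzero at the points of $D$.

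These properties persist if we twist $E$ by a line bundle and $L$ by its $n$th power. Twisting by a line bundle of degree $-(n-m)\nu$, we arrange that $\deg(L) = \ell$. Then (1) holds, while $(K \otimes L(D), \xi)$ is defective by Proposition \ref{Defect}.

If $r = 2n$, we may take $E = H$. Being general, $F$ is stable. As $f^* H = F \oplus \tau^* F$, a proper nonzero subbundle of $H$ of slope at least $\mu(H)$ must have rank $m$. There is none, since $s_m(H) > 0$ by Theorem \ref{DirectImage}. \end{proof}

\begin{remark} For $b < m(g-1)$ a weaker implication survives. As $\theta \le n(r-n)/r$, Proposition \ref{Key} (c) shows that (2) holds whenever
\[ s_n(E) \ > \ nd + r(2g-1+k+t), \qquad \hbox{where } t := \left\lceil \frac{r-m}{r} \left( m(g-1) - b \right) \right\rceil . \]
If $r = 2n \ge 4$, then (\ref{emH}) shows that $t$ cannot be replaced by $t-1$. We do not claim that $t$ is optimal in other ranks. \end{remark}

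We now spell out the two theorems for the types in Example \ref{Types}.

\begin{corollary} \label{SpecialCases} Suppose $m \ge 2$ and $k \ge 0$. Say that a condition is a \textsl{criterion} if, for all bundles $E$ of rank $r$ over $C$, it is equivalent to the inequality $s_n(E) > nd + r(2g-1+k)$.
\begin{enumerate}
\item[(a)] Fix an effective divisor $D$ of degree $k+1$. The condition that every $\zeta \in X(D)$ spans a $\PP^k$ in every $|\cL_M|^*$ is a criterion if and only if $k+1 \ge m(g-1)$.
\item[(b)] Fix distinct points $p_1, \ldots, p_t$ and integers $k_i \ge m-1$ with $\sum (k_i+1) = k+1$. The condition that, for all $M$ and all $x_i \in X|_{p_i}$, the spaces $\Osc^{k_i}(X,x_i;\cL_M)$ have the expected dimensions and are linearly independent is a criterion if and only if $t \ge g-1$.
\item[(c)] The condition that every $\Osc^k(X,x;\cL_M)$ has the expected dimension is a criterion if and only if $g = 1$, or $g = 2$ and $k \ge m-1$.
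\end{enumerate}
\end{corollary}

\begin{proof} The values of $b$ are $k+1$, $mt$ and $\min\{m, k+1\}$ respectively. \end{proof}

The lower bound on $k$ is no obstacle to computing $s_n(E)$, because every bundle has a twist to which the next statement applies.

\begin{corollary} Suppose $e_n(E) \le n(1-2g)$. Let $\kappa$ be the least $k \ge 0$ such that, for some $M \in \Pic^0(C)$, some $k$-jet spans a space of dimension less than $k$ in $|\cL_M|^*$. Then
\[ s_n(E) \ = \ nd + r(2g-1+\kappa) . \]
\end{corollary}

\begin{proof} Set $k_0 := -e_n(E) - (2g-1)$, so that $k_0 \ge (n-1)(2g-1)$. By Corollary \ref{Easy} we have $\kappa \le k_0$, so we may assume $k_0 \ge 1$. If $m \ge 2$ then $k_0 \ge m(g-1)$. So Theorem \ref{MainA} applies to the types $A = D = k_0 p$, and shows that every $(k_0-1)$-jet imposes independent conditions on every $|\cL_M|$. The same then holds for shorter jets. Hence $\kappa = k_0$. \end{proof}

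\subsection{A geometric characterisation of stability} Here we let $n$ vary, and write $X_n := \Gr(n,E)$.

\begin{theorem} \label{MainB} Suppose $\mu(E) \le 1-2g$. The following are equivalent.
\begin{enumerate}
\item[(1)] $E$ is stable.
\item[(2)] For $1 \le n \le r-1$ and $0 \le k \le n \cdot \mu(E^*) - (2g-1)$, we have
\[ \dim \Osc^k(X_n,x;\cL_M) \ = \ -1 + \sum_{h=0}^k (k+1-h) \binom{n}{h} \binom{r-n}{h} \]
for all $x \in X_n$ and all $M \in \Pic^0(C)$.
\end{enumerate}
\end{theorem}

\begin{proof} The number in (2) is $\varepsilon(p,(k+1)p)$, and the upper bound on $k$ says that $\ell \ge n \cdot \mu(E)$.

Suppose $E$ is stable, and let $L \subset V_x$ be an invertible subsheaf. We apply Proposition \ref{Key} (a), noting that $b \ge 1$. If $j > n$ then $\theta > 0$, and the inequalities $\deg(E_1) \le i \cdot \mu(E)$ and $\deg(E_2) \le j \cdot \mu(E)$ give $\deg(L) < n \cdot \mu(E)$. If $j = n$ then $\deg(L) \le \deg(E_2) < n \cdot \mu(E)$ by stability. So $V_x$ has no invertible subsheaf of degree $\ell$, and (2) follows from Proposition \ref{Defect}.

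If $E$ is not stable, then $e_n(E) \ge \lceil n \cdot \mu(E) \rceil$ for some $n$. The integer $k := \lfloor n \cdot \mu(E^*) \rfloor - (2g-1)$ is nonnegative and gives $\ell = \lceil n \cdot \mu(E) \rceil$. By Corollary \ref{Easy}, condition (2) fails for this $n$ and $k$. \end{proof}

\subsection{Maximal subbundles} When $b$ is a little larger, the subbundles themselves can be recovered from the osculating spaces.

\begin{theorem} \label{MaxSub} Let $(A,D)$ be a type with $b \ge m(g+1)$, and let $E$ be any bundle with $s_n(E) = nd + r(2g-1+k)$. Then
\[ F \ \mapsto \ \left( K \otimes \det(F)(D), \ F|_A \right) \]
is a bijection from the set of rank $n$ subbundles of maximal degree to the set of defective pairs $(M,\xi)$. \end{theorem}

\begin{proof} We have $e_n(E) = \ell$, so the map is defined by Corollary \ref{Easy}. Let $(M,\xi)$ be defective, and take $E_1 \subset E_2$ as in Proposition \ref{Key}. Let $L \subset V_\xi$ be any invertible subsheaf of degree $\ell$. There is at least one, isomorphic to $K^{-1}M(-D)$.

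If $j > n$ then $\theta \ge 1/2$, and Proposition \ref{Key} (c) gives $\ell < e_n(E)$, which is false. So $j = n$, and $\ell \le \deg(E_2) \le e_n(E)$ by part (a). Thus $E_2$ is maximal, and $L = \det(E_2)$ by part (b). Restricting to $A$, we obtain $\det(E_2)|_A = \det(\xi)$, so $E_2|_A = \xi$. Hence $E_2$ maps to $(M,\xi)$. If $F$ also maps to $(M,\xi)$, we may take $L = \det(F)$ above, and it follows that $F = E_2$. \end{proof}

In particular, suppose in addition that $g \ge 2$ and that $E$ is general with $s_n(E) = n(r-n)(g-1)$. Then the defective pairs are counted by Holla's formula \cite{Hol} for the number of maximal subbundles.

\section{Inflectional loci of general Grassmann bundles} \label{SectionGeneral}

The $k$-jets form a smooth variety $J^k = \bigcup_p X((k+1)p)$, which is an iterated affine bundle over $X$. Let $\Psi^k(\cL_M) \subseteq J^k$ be the closed set of jets whose span in $|\cL_M|^*$ has dimension less than $k$. We will describe it using Quot schemes, following the approach of \cite[{\S} 6]{Hit1}.

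Recall $\rho(k)$ and $k'$ from (\ref{rho}). For $k \ge -1$ and $\ell = -(2g-1+k)$, let $Q_\ell(E)$ be the Quot scheme of subsheaves of $E$ of rank $n$ and degree $\ell$. Its expected dimension is
\[ \chi \ := \ nd - r\ell - n(r-n)(g-1) \ = \ \rho(k) + g - 1 . \]
We consider the map
\[ u_k \colon Q_\ell(E) \times C \ \to \ \Pic^0(C), \qquad (F,p) \ \mapsto \ K \otimes \det(F)((k+1)p) . \]

A bundle $E$ is \textsl{very stable} if there is no nonzero nilpotent map $E \to K \otimes E$. A general bundle is very stable \cite{Lau}. (For $g = 1$, a general bundle is a sum of pairwise nonisomorphic stable bundles of equal slope.) The next lemma is well known; compare \cite{LNew}.

\begin{lemma} \label{QuotSmooth} Let $E$ be very stable. Then $Q_\ell(E)$ is nonempty if and only if $\chi \ge 0$. In this case it is smooth of pure dimension $\chi$, and the subbundles form a dense open subset. \end{lemma}

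\begin{proof} Let $\overline{F}$ be the saturation of $F \in Q_\ell(E)$. The obstruction space $H^1(C, F^* \otimes E/F)$ is dual to $\Hom(E/\overline{F}, K \otimes F)$. An element of the latter gives a nilpotent map $E \to K \otimes E$, so it is zero. This proves smoothness and the dimension. Nonemptiness for $\chi \ge 0$ follows from Theorem \ref{Hirsch}. The subsheaves for which $\overline{F}/F$ has length $t > 0$ form a locus of dimension at most $(\chi - rt) + nt < \chi$. \end{proof}

\begin{lemma} \label{Surjective} If $k \ge 0$ and $\rho(k) \ge 0$, then $u_k$ is surjective for every bundle $E$ of rank $r$ and degree $d$. \end{lemma}

\begin{proof} Applying Lemma \ref{QuotSmooth} and its proof to a very stable bundle, we find bundles $F$ and $G$, of ranks $n$ and $r-n$ and degrees $\ell$ and $d - \ell$, such that
\[ H^1(C, F^* \otimes G) = 0 \qquad \hbox{and} \qquad \dim \Hom(F,G) = \chi \ge g-1 . \]
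Consider an extension $0 \to F \to E_\eta \to G \to 0$ with class
\[ \eta \ \in \ H^1(C, G^* \otimes F) \ = \ \Hom(F, K \otimes G)^* . \]
The differential of $\det \colon Q_\ell(E_\eta) \to \Pic^\ell(C)$ at $F$ sends $\alpha \in \Hom(F,G)$ to $\pm \mathrm{tr}(\eta \circ \alpha) \in H^1(C,\cO_C)$. Fix $p \in C$. By Serre duality, the annihilator of the image of $du_k$ at $(F,p)$ is
\[ \left\{ \omega \in H^0(C, K(-p)) \ : \ \eta(\omega \otimes \alpha) = 0 \hbox{ for all } \alpha \in \Hom(F,G) \right\} . \]
For a given $\omega \ne 0$, the map $\alpha \mapsto \omega \otimes \alpha$ is injective, so we have $\chi \ge g-1$ independent linear conditions on $\eta$. As $\PP H^0(C,K(-p))$ has dimension $g-2$, the annihilator is zero for general $\eta$. We fix such an $\eta$.

The bundles $E$ and $E_\eta$ have the same rank and degree, so they belong to a family over a smooth irreducible variety $T$. The relative Quot scheme $\cQ \to T$ is smooth at $[F \subset E_\eta]$, because $H^1(C,F^* \otimes G) = 0$. So the map $\cQ \times C \to T \times \Pic^0(C)$ defined by $u_k$ is smooth at $(F,p)$, and hence dominant. Since it is proper, it is surjective. \end{proof}

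\begin{lemma} \label{Decomposable} Let $E$ be semistable with $\mu(E) \le 1-2g$. Suppose $0 \le k \le k'$ and $A = D = (k+1)p$, and let $\zeta \in X(D)$. Then every invertible subsheaf $L \subset V_\zeta$ of degree $\ell$ is the determinant of a rank $n$ subsheaf of $E$. \end{lemma}

\begin{proof} It suffices to show that $L$ is decomposable. For then $L = \det(\overline{F})(-R)$ for a subbundle $\overline{F}$ and an effective divisor $R$, and we can take an elementary transformation of $\overline{F}$ along $R$. So we may assume $m \ge 2$.

The Pl\"ucker quadrics define a quotient bundle $\mathrm{Sym}^2 V \to P$ such that a vector $v$ is decomposable if and only if $v^2$ maps to zero. As $P$ is a direct summand of $E^{\otimes 2n}$, it is semistable of slope $2n \cdot \mu(E)$. The image of $L$ in $V|_D$ lies in $\det(\zeta)$, so the map $L^2 \to P$ vanishes on $D$ and extends to $L^2(D)$.

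Since $k \le k'$, we have $\rho(k) < r$. This gives $\ell > n \cdot \mu(E) - n(g-1) - 1$. Therefore
\[ \deg(L^2(D)) \ = \ \ell - (2g-2) \ > \ n \cdot \mu(E) - (n+2)(g-1) - 1 \ \ge \ 2n \cdot \mu(E) , \]
where the last step uses $n \ge 2$ and $\mu(E) \le 1-2g$. So $L^2 \to P$ is zero, as required. \end{proof}

\begin{theorem} \label{MainC} Let $E$ be semistable with $\mu(E) \le 1-2g$.
\begin{enumerate}
\item[(a)] The locus $\Psi^{k'}(\cL_M)$ is nonempty for every $M \in \Pic^0(C)$.
\item[(b)] If $E$ is very stable and $M$ is general, then $\Psi^k(\cL_M)$ is empty for $0 \le k < k'$, and $\Psi^{k'}(\cL_M)$ has pure dimension $\rho(k')$.
\end{enumerate}
\end{theorem}

\begin{proof} The bound on $\mu(E)$ gives $\rho(-1) < 0$, so $k' \ge 0$. It also gives $h^0(C, KM^{-1} \otimes V) = 0$, since $V$ is semistable. By Proposition \ref{Defect}, a $k$-jet $\zeta$ over $p$ therefore belongs to $\Psi^k(\cL_M)$ if and only if there is a nonzero map
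\[ K^{-1} M(-(k+1)p) \ \to \ V_\zeta . \]
Write $R^k := u_k^{-1}(M)$. If $(F,p) \in R^k$, then the $k$-jet at $p$ of the saturation of $F$ admits such a map. So (a) follows from Lemma \ref{Surjective}.

(b) By Lemma \ref{QuotSmooth}, the source of $u_k$ is empty or smooth of dimension $\rho(k) + g$. For general $M$, it follows that $R^k$ is empty for $-1 \le k < k'$. By Lemma \ref{Decomposable}, the loci $\Psi^k(\cL_M)$ with $0 \le k < k'$ are then empty. Moreover, $R^{k'}$ has pure dimension $\rho(k')$. The pairs $(F,p)$ with $F$ a subbundle are dense in $R^{k'}$, because the other pairs have positive codimension in the source of $u_{k'}$.

If $(F,p) \in R^{k'}$, then $F$ is saturated at $p$. Otherwise there would be a sheaf $F \subset F' \subset E$ with $F'/F$ of length one at $p$, and $(F',p)$ would belong to $R^{k'-1}$. So we have a morphism
\[ R^{k'} \ \to \ J^{k'}, \qquad (F,p) \ \mapsto \ F|_{(k'+1)p} . \]
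Its image is exactly $\Psi^{k'}(\cL_M)$. Indeed, given $\zeta$ in this locus, Lemma \ref{Decomposable} provides $(F,p) \in R^{k'}$ with $\det(F) \subset V_\zeta$. As $F$ is saturated at $p$, this forces $F|_{(k'+1)p} = \zeta$.

It remains to show that the morphism is injective on the pairs where $F$ is a subbundle. Suppose two such pairs $(F_1,p)$ and $(F_2,p)$ have the same image $\zeta$. They give maps $\sigma_1, \sigma_2 \colon K^{-1}M(-(k'+1)p) \to V_\zeta$ whose values in $V|_p$ are proportional. Some nontrivial linear combination of them therefore vanishes in $V|_p$. If it were nonzero, Lemma \ref{Decomposable} would give a point $(F,p) \in R^{k'}$ with $F$ not saturated at $p$. Hence $\sigma_1$ and $\sigma_2$ are proportional, and $F_1 = F_2$. \end{proof}

\begin{remark} As a degeneracy locus, $\Psi^{k'}(\cL_M)$ has expected dimension
\[ 1 + (k'+1) n(r-n) - \left( h^0(X,\cL_M) - k' \right) . \]
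For $n = 1$ this equals $\rho(k')$. For $m \ge 2$ it tends to $-\infty$ with $d$, because $\binom{r}{n} > n(r-n) + 1$. So the loci in Theorem \ref{MainC} are then of excess dimension. \end{remark}

\appendix

\section{Direct images under \'etale double covers}

Suppose $g \ge 2$. Let $f \colon \tC \to C$ be a connected \'etale double cover with involution $\tau$. Write $\gamma := g-1$, so that $\tC$ has genus $\tg = 2\gamma + 1$. For any bundle $F \to \tC$, we have $\deg(f_* F) = \deg(F)$ and $f^* f_* F = F \oplus \tau^* F$. For Theorem \ref{Sharp} it is important that the determinant below is arbitrary.

\begin{theorem} \label{DirectImage} Suppose $m \ge 2$, and let $N$ be any line bundle over $\tC$. If $F$ is a general bundle of rank $m$ with determinant $N$, then every rank $m$ subbundle $G \subset f_* F$ satisfies
\begin{equation} \deg(F) - 2 \deg(G) \ \ge \ m(g-1) . \label{AppIneq} \end{equation}
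In other words, $s_m(f_* F) \ge m^2 (g-1)$. \end{theorem}

\begin{proof} We count parameters, using dimensions of algebraic stacks. The stack $\cB$ of bundles of rank $m$ and degree $\deg(N)$ over $\tC$ is smooth of dimension $2m^2\gamma$. The determinant map to the Picard variety is smooth, and its fibre $\cB_N$ over $N$ is irreducible of dimension $2m^2\gamma - \tg$. Recall also that the stack of extensions of a bundle $F''$ by a bundle $F'$ is smooth over the stack of pairs $(F',F'')$, of relative dimension $-\chi(\tC, F''^* \otimes F')$.

Let $G \subset f_* F$ be a subbundle of rank $m$. Then $F_1 := f^* G \cap F$ is a subbundle of $F$, of rank $i$ say, and $f^* G \cap \tau^* F = \tau^* F_1$. Hence $f_* F_1 \subseteq G$. The quotient $G' := G / f_* F_1$ is a bundle of rank $c := m - 2i$, and the natural map $f^* G' \to F/F_1$ is injective. Let $F_2/F_1$ be the saturation of its image, and $\lambda \ge 0$ the colength of $f^* G'$ in $F_2/F_1$. The quotients of the filtration $0 \subseteq F_1 \subseteq F_2 \subseteq F$ have ranks $i, c, i$. Call their degrees $d_1, d_2, d_3$. As $2\deg(G') = d_2 - \lambda$, we have
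\[ \deg(F) - 2\deg(G) \ = \ d_3 - d_1 + \lambda . \]

Fix values of $i, d_1, d_2, d_3, \lambda$ with $d_3 - d_1 + \lambda < m\gamma$. Let $\cT$ be the stack of filtered bundles $F_1 \subseteq F_2 \subseteq F$ together with a subsheaf $G' \subseteq f_*(F_2/F_1)$ such that $f^* G' \to F_2/F_1$ is injective, having these invariants. It is representable and of finite type over $\cB$. Let $\cT_N$ be the inverse image of $\cB_N$. Over an open substack of $\cB_N$ of finite type, the subbundles violating (\ref{AppIneq}) form a bounded family, so only finitely many values of the invariants occur. It therefore suffices to show that $\dim(\cT_N) < \dim(\cB_N)$.

Let $\cH$ be the stack of pairs consisting of a bundle $G'$ of rank $c$ and degree $(d_2 - \lambda)/2$ over $C$, and a bundle containing $f^* G'$ with colength $\lambda$. It has dimension $c^2 \gamma + c\lambda$. If $c = 0$, it is a point.

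\emph{Case $i > 0$.} The stack $\cT$ is smooth over the product of $\cH$ with the stacks parametrising $F_1$ and $F/F_2$. By Riemann--Roch, the relative dimension is $2\gamma(2ic + i^2) + (c+i)(d_3 - d_1)$. Hence
\[ \dim(\cT) \ = \ (c^2 + 4ic + 6i^2)\gamma + (c+i)(d_3 - d_1) + c\lambda . \]
Using $m = c + 2i$, we obtain
\[ \dim(\cT) - 2m^2\gamma \ = \ (c+i)(d_3 - d_1 + \lambda - m\gamma) - i\lambda - ic\gamma \ < \ 0 . \]
Since $F_1$ varies freely and $F_1 \mapsto \det(F_1)$ is smooth, the map $F \mapsto \det(F)$ is smooth on $\cT$. So $\dim(\cT_N) \le \dim(\cT) - \tg < \dim(\cB_N)$.

\emph{Case $i = 0$.} Here $\cT = \cH$ and $G' = G$, and $\lambda \le m\gamma - 1$. Set $e := \deg(G)$. Let $\Delta \in \tC^{(\lambda)}$ be the divisor of the map $\det(f^* G) \to \det(F)$. For fixed $G$ and $\Delta$, the elementary transformations $F$ form a variety of dimension $(m-1)\lambda$. So the fibres of the map $(G,F) \mapsto (\det(G), \Delta)$ have dimension $m^2\gamma - g + (m-1)\lambda$. This map sends $\cT_N$ to the fibre $Z$ over $N$ of
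\[ v \colon \Pic^e(C) \times \tC^{(\lambda)} \ \to \ \Pic(\tC), \qquad (\Lambda, \Delta) \ \mapsto \ f^* \Lambda (\Delta) . \]

The annihilator of the image of $dv$ at $(\Lambda,\Delta)$ consists of the $\tau$-anti-invariant regular differentials vanishing on $\Delta$. The anti-invariant differentials form a space of dimension $\gamma$. So the divisors $\Delta$ occurring at critical points of $v$ form a set of dimension at most $\gamma - 1$. As $f^* \colon \Pic(C) \to \Pic(\tC)$ has finite kernel, the critical points in $Z$ also form a set of dimension at most $\gamma - 1$. At all other points, $Z$ has dimension $g + \lambda - \tg = \lambda - \gamma$. Since $m \ge 2$, we conclude that
\[ \dim(Z) \ \le \ \max\{ \gamma - 1, \lambda - \gamma \} \ \le \ (m-1)\gamma - 1 . \]
Therefore
\[ \dim(\cT_N) \ \le \ m^2\gamma - g + (m-1)(m\gamma - 1) + (m-1)\gamma - 1 \ = \ \dim(\cB_N) - m . \qedhere \]
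\end{proof}

\end{document}
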